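\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\textup{(\alph{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\DeclareMathOperator{\capp}{cap}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ser}{ser}
\newcommand{\cpt}{\capp_{\theta,p}}
\newcommand{\cS}{\mathcal S}
\newcommand{\R}{\mathbf R}
\newcommand{\Z}{\mathbf Z}
\newcommand{\setm}{\setminus}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Besov capacity estimates for arbitrary annuli and condensers\\
in metric spaces with doubling measures}
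\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\small{\bf Abstract}.
We determine, up to multiplicative constants, the Besov capacity of every
annulus in a metric space with a doubling measure. The radii are arbitrary, and
neither uniform perfectness nor annular decay is assumed. For thick annuli we
also find the exact order of the dependence on the smoothness $\theta$ as
$\theta\to0$ and, under a Poincar\'e inequality, as $\theta\to1$. For thin
annuli we show that no formula in terms of the measures of concentric balls can
exist. In its place we give an explicit recursion, which applies to general
condensers.}

\section{Introduction}

The capacity of an annulus is the least energy needed to pass from the value $1$
on a ball to the value $0$ outside a larger concentric ball. Such capacities
decide whether points are negligible, describe the growth of Green functions and
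normalize the terms in Wiener type criteria. Here we estimate the condenser
capacity $\cpt$ (see Definition~\ref{def-cap}) associated with the Besov energy
\begin{gather*}
 [u]^p=\int_Y\int_Y|u(x)-u(y)|^pK(x,y)\,d\nu(y)\,d\nu(x),\\
 \text{where}\quad K(x,y)=\frac{1}{d(x,y)^{\theta p}\,\nu(B(x,d(x,y)))}.
\end{gather*}

\emph{Our standing assumptions are that $Y=(Y,d)$ is a metric space with a
doubling measure $\nu$, that $1\le p<\infty$ and that $0<\theta<1$. Given
$x_0\in Y$, we write $|x|=d(x,x_0)$, $B_r=B(x_0,r)$ and $B_0=\{x_0\}$.}

\medskip

For $0\le r<R$, let
\[
 I(r,R)=\begin{cases}
 \displaystyle\biggl(\int_r^R\biggl(\frac{\rho^{\theta p}}{\nu(B_\rho)}\biggr)^{1/(p-1)}
 \frac{d\rho}{\rho}\biggr)^{1-p},&\text{if }p>1,\\[3mm]
 \displaystyle\inf_{r<\rho<R}\frac{\nu(B_\rho)}{\rho^{\theta}},&\text{if }p=1.
 \end{cases}
\]
Using hyperbolic fillings, Bj\"orn--Bj\"orn~\cite[Theorem~1.1]{BB} proved that
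\begin{equation}\label{eq-BB}
 \cpt(B_r,B_R)\simeq I(r,R)\quad\text{for }0\le2r\le R\le\tfrac14\diam Y,
\end{equation}
provided that $p>1$ and that $Y$ is complete and uniformly perfect at $x_0$.
Ahlfors regular spaces had been treated by Costea~\cite{Costea} and
Lehrb\"ack--Shanmugalingam~\cite{LS}. Recently, Agarwal~\cite{Ag} found a direct
proof of \eqref{eq-BB} for measures which are both doubling and reverse-doubling.
That proof does not need completeness, and it covers $p\le1$ as well as the mixed
norms $W^\theta_{p,q}$. The paper \cite{Ag} also estimates the capacity of thin
annuli, i.e.\ those with $R<2r$, under an annular decay condition.

Three restrictions thus remain: the space must not have large gaps, the annulus
must be thick unless the measure has annular decay, and the comparison constants
depend on $\theta$. We begin with the first one. Let
$d_\rho=\dist(x_0,Y\setm B_\rho)$, with $d_\rho=\infty$ if $B_\rho=Y$.

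\begin{thm}\label{thm-thick}
If $R>0$ and $0\le2r\le R$, then
\begin{equation}\label{eq-thick}
 \cpt(B_r,B_R)\simeq\min\{I(r,R),\cpt(B_{R/2},B_R)\}
\end{equation}
and
\begin{equation}\label{eq-last}
 \frac{\nu(B_R)}{d_{2R}^{\theta p}}\lesssim\cpt(B_{R/2},B_R)
 \lesssim\frac{\nu(B_R)}{d_R^{\theta p}},
\end{equation}
with comparison constants depending only on $\theta$, $p$ and the doubling
constant $C_\nu$.
\end{thm}

In particular, $\cpt(B_r,B_R)\simeq I(r,R)$ as soon as $d_{2R}\lesssim R$. This
condition concerns only the scale $R$, and it follows from the assumptions
in~\cite{BB}. Conversely, \eqref{eq-last} shows that if \eqref{eq-BB} holds for
all the radii stated there, then $d_R\lesssim R$ whenever $B_R\ne Y$. This says
precisely that $Y$ is uniformly perfect at $x_0$.

It is natural to ask for an estimate in terms of the function
$\rho\mapsto\nu(B_\rho)$ which holds for all $r<R$ in all doubling spaces. There
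is no such estimate: this function determines neither the capacity of thin annuli
nor the last term in \eqref{eq-thick}, see Examples~\ref{ex-thin}
and~\ref{ex-last}. In fact, every condenser in a compact space can be turned into
a thin annulus (Example~\ref{ex-univ}). A result for all annuli therefore has to
be a result for general condensers, and our main theorem is of this kind.

To state it, we define the \emph{series sum} of numbers $c_k\ge0$ by
\[
 \ser\{c_k\}=\Bigl(\sum_kc_k^{-1/(p-1)}\Bigr)^{1-p}\ \text{ if }p>1,
 \qquad \ser\{c_k\}=\inf_kc_k\ \text{ if }p=1,
\]
with $\ser\varnothing=\infty$. We also need the averaging kernels
\begin{equation}\label{eq-P}
 P_\rho(x,y)=\frac{(\rho-d(x,y))_+}{\int_Y(\rho-d(x,z))_+\,d\nu(z)}
\end{equation}
and the operators $P_\rho^*w(y)=\int_YP_\rho(x,y)w(x)\,d\nu(x)$.

Given sets $E,F\subset Y$ and $t>0$, let $F_t=\{x:\dist(x,F)<t\}$. Define $E_t$
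in the same way, except that $E_t=E$ if $E$ is open. Fix $\Lambda>1$, put
$t_k=\Lambda^kt$, start with
\[
 w_0=t^{-\theta p}(\chi_{E_t}-\chi_{F_t}),
\]
and for $k=0,1,\ldots$ let
\begin{equation}\label{eq-rec}
\begin{aligned}
 v_k&=P^*_{t_k}w_k,\qquad
 w_{k+1}=\sgn(v_k)\ser\{|v_k|,t_{k+1}^{-\theta p}\},\\
 a_k&=\int_Y\min\{P^*_{t_k}w_k^+,P^*_{t_k}w_k^-\}\,d\nu.
\end{aligned}
\end{equation}
Finally, let $T(t)=\sum_{k=0}^\infty a_k$. No minimization over functions is
involved here. For $p=2$, the step is simply
$w_{k+1}=v_k/(1+t_{k+1}^{2\theta}|v_k|)$.

\begin{thm}\label{thm-main}
There is $\Lambda_0$, depending only on $\theta$ and $C_\nu$, such that the
following holds for $\Lambda\ge\Lambda_0$. Let $\Omega\subset Y$ be bounded and
open, let $F=Y\setm\Omega$, and let $E\subset\Omega$ be open or compact with
$\dist(E,F)>0$. Then
\[
 \cpt(E,\Omega)\simeq\liminf_{t\to0}T(t)\simeq\limsup_{t\to0}T(t),
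\]
with comparison constants depending only on $\theta$, $p$, $C_\nu$ and $\Lambda$.
In particular, this holds for $\cpt(B_r,B_R)$ whenever $0\le r<R$.
\end{thm}

One may think of $w_k^+$ and $w_k^-$ as densities of conductance from the scale
$t_k$ to $E$ and to $F$, respectively. Averaging is the parallel law, and $\ser$
is the series law. Where the two signs meet, a current passes between the plates.
It is recorded in $a_k$ and removed from the later steps.

When both plates are fat, there is a closed formula for thin annuli, which needs
no annular decay assumption.

\begin{thm}\label{thm-thin}
Let $\frac12R\le r<R$, $B_R\ne Y$ and
$\delta(x)=\dist(x,B_r)+\dist(x,Y\setm B_R)$. Then
\[
 \cpt(B_r,B_R)\lesssim\int_{B_R}\frac{d\nu(x)}{\delta(x)^{\theta p}}.
\]
The reverse inequality holds if $B_{2R}\ne B_R$ and both $A=B_r$ and
$A=Y\setm B_R$ satisfy
\begin{equation}\label{eq-fat}
 \nu(A\cap B(x,\rho))\ge c\,\nu(B(x,\rho))\quad\text{for all }x\in A
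 \text{ and }0<\rho\le R.
\end{equation}
The comparison constants depend only on $\theta$, $p$, $C_\nu$ and $c$.
\end{thm}

For instance, for every doubling measure on $\R^n$ and all $\frac12R\le r<R$,
\[
 \cpt(B_r,B_R)\simeq\frac{\nu(B_R\setm B_r)}{(R-r)^{\theta p}}
 +\int_{B_r}\frac{d\nu(x)}{(R-|x|)^{\theta p}}.
\]

Our last result concerns the dependence on $\theta$. Let $R_k=2^kR$, let
$\cS=\{k\in\Z:B_{R_{k+1}}\ne B_{R_k}\}$ be the set of \emph{occupied scales},
and put
\begin{gather*}
 \tau_k=\sum_{j\in\cS,\ j\ge k}R_j^{-\theta p},\qquad
 \gamma_k=\nu(B_{R_k})\tau_k,\\
 \Gamma(r,R)=\ser\{\gamma_k:k\in\cS,\ r\le R_k<R\}.
\end{gather*}

\begin{thm}\label{thm-theta}
Let $R>0$ and $0\le2r\le R$.
\begin{enumerate}
\item\label{th-a} If $0<\theta\le\theta_0<1$, then
\[
 \cpt(B_r,B_R)\simeq\min\{\Gamma(r,R),\cpt(B_{R/2},B_R)\}
\]
and $\gamma_1\lesssim\cpt(B_{R/2},B_R)\lesssim\gamma_0$, with comparison
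constants depending only on $\theta_0$, $p$ and $C_\nu$.
\item\label{th-b} If $\frac12\le\theta<1$, $B_{2R}\ne Y$, and $Y$ is complete and
supports a $p$-Poincar\'e inequality, then
\[
 \cpt(B_r,B_R)\simeq\frac{I(r,R)}{1-\theta},
\]
with comparison constants depending only on $p$, $C_\nu$ and the constants in the
Poincar\'e inequality.
\end{enumerate}
\end{thm}

If $Y$ is as in \ref{th-b} and unbounded, then $\cS=\Z$ and the two parts give
\[
 \cpt(B_r,B_R)\simeq\frac{I(r,R)}{\theta(1-\theta)}
 \quad\text{uniformly for }0<\theta<1.
\]
The two factors are those known on $\R^n$ from
Bourgain--Brezis--Mironescu~\cite{BBM} and Maz'ya--Shaposhnikova~\cite{MS}.
The case $0<p<1$ of our capacity reduces to $p=1$, see Remark~\ref{rmk-p<1}. We do
not treat the mixed norms with $q\ne p$ considered in \cite{Ag}, and we do not
track the dependence on $\theta$ in Theorems~\ref{thm-main} and~\ref{thm-thin}.

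The capacity of a single set in the boundary of a tree can be computed
recursively from the series and parallel laws, and such tree capacities are
comparable to capacities on Ahlfors regular spaces. See
Benjamini--Peres~\cite{BP} and Arcozzi--Rochberg--Sawyer--Wick~\cite{ARSW}. This
is the model for \eqref{eq-rec}. A tree, however, may separate points of $E$ and
$F$ which are close in $Y$, and for two plates this loses information. We
therefore use averaging operators instead of a tree, and a signed density to keep
track of both plates. Taking a large ratio $\Lambda$ to get H\"older exponents
close to $1$ is an idea from the spline constructions of
Auscher--Hyt\"onen~\cite{AH} and Hyt\"onen--Tapiola~\cite{HT}.

Thick annuli are treated in Section~\ref{sect-thick}. As in \cite{Ag}, we use
chains of dyadic annuli and sums of cut-off functions, but we use only the
occupied scales and retain all the long-range interactions. The averaging
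operators are studied in Section~\ref{sect-av}, and Theorem~\ref{thm-main} is
proved in Section~\ref{sect-main}. The remaining proofs are in
Section~\ref{sect-rest} and the examples in Section~\ref{sect-ex}.

\section{Preliminaries}

The measure $\nu$ is a Borel measure, balls are open, and
$0<\nu(B(x,2\rho))\le C_\nu\nu(B(x,\rho))<\infty$, where we may take $C_\nu\ge2$.
In particular, $Y$ is separable. We set $K(x,x)=0$ and write
$u_A=\fint_Au\,d\nu$ for integral averages. The notation $a\lesssim b$ means that
$a\le Cb$, and $a\simeq b$ means that $a\lesssim b\lesssim a$.

\medskip

\emph{In this section and the next, the implicit constants depend only on $p$ and
$C_\nu$, unless something else is said.}

\begin{deff}\label{def-cap}
Let $\Omega$ be bounded and open, and let $\dist(E,Y\setm\Omega)>0$. A measurable
function $u:Y\to[0,1]$ is \emph{admissible} if $u=1$ in a neighbourhood of $E$
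and $\dist(\supp u,Y\setm\Omega)>0$. The infimum of $[u]^p$ over all admissible
$u$ is denoted by $\cpt(E,\Omega)$.
\end{deff}

If $Y$ is complete, then it is proper, and this is the capacity used in~\cite{BB}.

\begin{remark}\label{rmk-p<1}
Let $0<p\le1$ and let $u$ be admissible. The functions $\chi_{\{u>s\}}$, $0<s<1$,
are admissible too, and
\[
 |u(x)-u(y)|^p\ge|u(x)-u(y)|=\int_0^1|\chi_{\{u>s\}}(x)-\chi_{\{u>s\}}(y)|\,ds.
\]
It is thus enough to use characteristic functions in Definition~\ref{def-cap}.
Their energy depends only on $\theta p$, and so $\cpt=\capp_{\theta p,1}$.
\end{remark}

By H\"older's inequality and its case of equality,
\begin{equation}\label{eq-ser}
 \ser\{c_k\}=\inf\Bigl\{\sum_kc_kh_k^p:h_k\ge0,\ \sum_kh_k=1\Bigr\},
\end{equation}
where only finitely many $h_k$ are nonzero. For two numbers $c_1$ and $c_2$, the
infimum is attained at weights which are Borel functions of $(c_1,c_2)$.

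For bounded measurable $u$ we let
\begin{align*}
 G_u(x)&=\biggl(\int_Y|u(x)-u(y)|^pK(x,y)\,d\nu(y)\biggr)^{1/p},\\
 \omega_\rho(x)&=\fint_{B(x,\rho)}|u(y)-u(x)|\,d\nu(y),
\end{align*}
so that $[u]=\|G_u\|_p$. Jensen's inequality and Fubini's theorem give, for
$t>0$ and $\Lambda\ge2$,
\begin{equation}\label{eq-omega}
 \int_0^\infty\frac{\omega_\rho^p}{\rho^{\theta p}}\frac{d\rho}{\rho}
 \le\frac{G_u^p}{\theta p}
 \quad\text{and}\quad
 \sum_{k\in\Z}\frac{\omega_{\Lambda^kt}^p}{(\Lambda^kt)^{\theta p}}
 \le\frac{G_u^p}{1-2^{-\theta p}}.
\end{equation}
By the doubling property, $K(x,y)\le C_\nu K(y,x)$ and
\begin{equation}\label{eq-shell}
 \int_{B(x,2\rho)\setm B(x,\rho)}K(x,y)\,d\nu(y)\le C_\nu\rho^{-\theta p}.
\end{equation}
Summing \eqref{eq-shell} over dyadic values of $\rho$, we get
\begin{equation}\label{eq-local}
 \int_{B(x,t)}\Bigl(\frac{d(x,y)}t\Bigr)^pK(x,y)\,d\nu(y)
 \lesssim\frac{t^{-\theta p}}{1-\theta}
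\end{equation}
and, for $0\le b<\theta<a$ and with a constant also depending on $a$, $b$ and
$\theta$,
\begin{equation}\label{eq-global}
 \int_Y\min\Bigl\{\Bigl(\frac{d(x,y)}t\Bigr)^{ap},\Bigl(\frac{d(x,y)}t\Bigr)^{bp}\Bigr\}
 K(x,y)\,d\nu(y)\lesssim t^{-\theta p}.
\end{equation}

The following product rule is standard, cf.\ \cite[Section~4]{BB}.

\begin{lem}\label{lem-prod}
Let $0\le\eta\le1$ vanish outside a measurable set $A$. Then
\[
 [\eta f]^p\lesssim[f]^p+\int_A|f|^pG_\eta^p\,d\nu.
\]
If $\eta$ is $2/t$-Lipschitz, then $G_\eta^p\lesssim t^{-\theta p}$, with a
constant also depending on $\theta$.
\end{lem}

\begin{proof}
Since $K(x,y)\simeq K(y,x)$, it suffices to integrate over the pairs $(x,y)$ with
$x\in A$. For these we use
\[
 |\eta(x)f(x)-\eta(y)f(y)|\le|f(x)|\,|\eta(x)-\eta(y)|+|f(x)-f(y)|.
\]
The last statement follows from \eqref{eq-global} with $a=1$ and $b=0$.
\end{proof}

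\section{Capacity estimates for thick annuli}\label{sect-thick}

\emph{In this section $R>0$ and $0\le2r\le R$. We write $B^k=B_{R_k}$,
$V_k=\nu(B^k)$ and $D_k=B^{k+2}\setm B^{k-1}$.}

\medskip

Note that every point belongs to at most three of the sets $D_k$.

\begin{lem}\label{lem-geom}
The following hold.
\begin{enumerate}
\item\label{g-a} If $k\in\cS$, then $\nu(D_k)\ge C_\nu^{-4}V_{k+2}$.
\item\label{g-b} There is $\sigma<1$, depending only on $C_\nu$, such that
$V_j\lesssim\sigma^iV_k$ whenever $[j,k]$ contains at least $i\ge1$ elements of
$\cS$.
\item\label{g-c} For every bounded measurable $u$,
\begin{equation}\label{eq-PIsum}
 \sum_{j\in\cS}R_j^{-\theta p}\int_{B^{j+2}}|u-u_{D_j}|^p\,d\nu\lesssim[u]^p.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
If $z\in B^{k+1}\setm B^k$, then $B(z,R_{k-1})\subset D_k$ and
$B^{k+2}\subset B(z,16R_{k-1})$. This gives \ref{g-a}. Hence
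$V_{k-1}\le(1-C_\nu^{-4})V_{k+2}$ for $k\in\cS$, and \ref{g-b} follows by
applying this to every third element of $\cS\cap[j,k]$.

If $j\in\cS$ and $x\ne y$ belong to $B^{j+2}$, then $d(x,y)<R_{j+3}$ and
$B(x,d(x,y))\subset B^{j+4}$. So $K(x,y)\gtrsim R_j^{-\theta p}/\nu(D_j)$ by
\ref{g-a}. By Jensen's inequality, the $j$th term in \eqref{eq-PIsum} is
therefore at most a constant times
\[
 \int_{D_j}\int_Y|u(x)-u(y)|^pK(x,y)\,d\nu(x)\,d\nu(y).
\]
Summing over $j$ proves \ref{g-c}.
\end{proof}

Let $\eta_k(x)=\min\{1,(3-2|x|/R_k)_+\}$. This function is $2/R_k$-Lipschitz,
equals $1$ on $B^k$ and vanishes when $|x|\ge\frac32R_k$.

\begin{lem}\label{lem-cut}
For all $k\in\Z$, we have $G_{\eta_k}^p\lesssim\tau_k/(1-\theta)$ on $B^{k+1}$.
Moreover,
\begin{equation}\label{eq-gamma01}
 \gamma_1\lesssim\cpt(B_{R/2},B_R)\lesssim\frac{\gamma_0}{1-\theta}.
\end{equation}
\end{lem}

\begin{proof}
If $|x|<R_{j-1}$ and $y\in B^{j+1}\setm B^j$, then $R_{j-1}<d(x,y)<3R_j$. Hence,
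by \eqref{eq-shell},
\begin{equation}\label{eq-far}
 \int_{B^{j+1}\setm B^j}K(x,y)\,d\nu(y)\lesssim R_j^{-\theta p},
\end{equation}
and the integral vanishes if $j\notin\cS$.

Let $x\in B^{k+1}$. If $k\notin\cS$, then $x\in B^k$ and $\eta_k=\chi_{B^k}$, so
we can sum \eqref{eq-far} over $j\ge k+1$. If $k\in\cS$, we sum \eqref{eq-far}
over $j\ge k+2$. The remaining points $y$ lie in $B(x,6R_k)$. By
\eqref{eq-local}, they contribute at most a constant times
$R_k^{-\theta p}/(1-\theta)\le\tau_k/(1-\theta)$. This proves the first
statement, and hence $[\eta_k]^p\lesssim\gamma_k/(1-\theta)$.

If $0\in\cS$, then $\gamma_{-1}\lesssim\gamma_0$ and we test
$\cpt(B_{R/2},B_R)$ with $\eta_{-1}$. Otherwise $\eta_0=\chi_{B_R}$ is
admissible. This gives the upper bound in \eqref{eq-gamma01}. Any admissible $u$
vanishes on $D_j$ for $j\ge1$ and equals $1$ on $B^{-1}$, so the lower bound
follows from \eqref{eq-PIsum}.
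\end{proof}

\begin{prop}\label{prop-up}
We have $\cpt(B_r,B_R)\lesssim\Gamma(r,R)/(1-\theta)$.
\end{prop}

\begin{proof}
Let $S$ be a finite nonempty subset of $\{k\in\cS:r\le R_k<R\}$, and let
$h_k\ge0$ satisfy $\sum_{k\in S}h_k=1$. Then $u=\sum_{k\in S}h_k\eta_k$ is
admissible. Put
\[
 N_k(x)=\#\{j\in S:j\le k\text{ and }x\in B^{j+1}\}.
\]
For fixed $x$, as $k$ runs through the elements of $S$ with $x\in B^{k+1}$, the
numbers $N_k(x)$ run through $1,2,\ldots$\,. If $|x|\le|y|$, then only these $k$
contribute to $u(x)-u(y)$. Since $\sum_{i\ge1}i^{-2}<\infty$, H\"older's
inequality gives
\[
 |u(x)-u(y)|^p\lesssim\sum_{k\in S}\chi_{B^{k+1}}(x)N_k(x)^{2(p-1)}h_k^p
 |\eta_k(x)-\eta_k(y)|^p.
\]
By Lemma~\ref{lem-geom}\,\ref{g-b}, $\nu(\{N_k\ge i\})\lesssim\sigma^iV_k$. Using
$K(x,y)\simeq K(y,x)$ and Lemma~\ref{lem-cut}, we conclude that
\[
 [u]^p\lesssim\sum_{k\in S}h_k^p\int_{B^{k+1}}N_k^{2(p-1)}G_{\eta_k}^p\,d\nu
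 \lesssim\frac1{1-\theta}\sum_{k\in S}\gamma_kh_k^p.
\]
Now apply \eqref{eq-ser}.
\end{proof}

\begin{prop}\label{prop-low}
We have
\[
 \cpt(B_r,B_R)\gtrsim\min\{\Gamma(r,R),(1-\theta)\cpt(B_{R/2},B_R)\}.
\]
\end{prop}

\begin{proof}
Let $u$ be admissible. If $r=0$, then $u$ is also admissible for some $r'>0$, and
$\Gamma(0,R)\le\Gamma(r',R)$. We may thus assume that $r>0$. Let
$k_1<\dots<k_n$, $n\ge0$, be the elements $k\in\cS$ with $r\le R_k<R$. Put
$U_0=B_r$, $U_i=D_{k_i}$ and $b_i=u_{U_i}$, so that $b_0=1$. The balls $B^k$ do
not change across unoccupied scales. Hence Lemma~\ref{lem-geom}\,\ref{g-a} and
the doubling property give
\[
 \nu(U_{i-1})\simeq\nu(U_i)\simeq V_{k_i}\quad\text{for }1\le i\le n,
 \quad\text{and}\quad\nu(U_n)\simeq V_0.
\]
If $j\in\cS$ and $j\ge k_i$, then $U_{i-1}\cup U_i\subset B^{j+2}$ and
\[
 V_{k_i}|b_i-b_{i-1}|^p\lesssim\int_{U_{i-1}\cup U_i}|u-u_{D_j}|^p\,d\nu.
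\]
The sets $U_i$ have bounded overlap, so \eqref{eq-PIsum} yields
\[
 \sum_{i=1}^n\gamma_{k_i}|b_i-b_{i-1}|^p
 =\sum_{j\in\cS}R_j^{-\theta p}\sum_{i:\,k_i\le j}V_{k_i}|b_i-b_{i-1}|^p
 \lesssim[u]^p.
\]
If $b_n\le\frac12$, then $\Gamma(r,R)\lesssim[u]^p$ by \eqref{eq-ser}.

Assume instead that $b_n>\frac12$. For $j\in\cS$ with $j\ge-1$, we have
$B_R\cup U_n\subset B^{j+2}$. As $\nu(U_n)\simeq\nu(B_R)$, it follows that
\[
 \int_{B_R}|u-b_n|^p\,d\nu\lesssim\int_{B^{j+2}}|u-u_{D_j}|^p\,d\nu.
\]
Thus $\tau_{-1}\int_{B_R}|u-b_n|^p\,d\nu\lesssim[u]^p$, by \eqref{eq-PIsum}.
Lemmas~\ref{lem-prod} and~\ref{lem-cut} now show that $v=u+\eta_{-1}(b_n-u)$
satisfies $[v]^p\lesssim[u]^p/(1-\theta)$. Since $v=b_n$ on $B_{R/2}$, the
function $\min\{1,2v\}$ is admissible for $\cpt(B_{R/2},B_R)$, and the proof is
complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-theta}\,\ref{th-a}]
Combine Propositions~\ref{prop-up} and~\ref{prop-low} with \eqref{eq-gamma01} and
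the trivial inequality $\cpt(B_r,B_R)\le\cpt(B_{R/2},B_R)$.
\end{proof}

Let $g_k=V_kR_k^{-\theta p}$. By the doubling property, uniformly in $\theta$,
\begin{equation}\label{eq-Ig}
 I(r,R)\simeq\ser\{g_k:r\le R_k\le R\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-thick}]
The constants may now depend on $\theta$. Then
$\tau_k\simeq d_{R_k}^{-\theta p}$, so \eqref{eq-last} follows from
\eqref{eq-gamma01}. Also, $\gamma_k\simeq g_k$ for $k\in\cS$. If $k<0$ is not in
$\cS$, and $k'$ is the next element of $\cS\cup\{0\}$, then $V_k=V_{k'}$ and
$g_k=2^{(k'-k)\theta p}g_{k'}$. Summing geometric series in \eqref{eq-Ig}, we get
$I(r,R)\simeq\min\{\Gamma(r,R),g_0\}$. Since $\cpt(B_{R/2},B_R)\lesssim g_0$,
the estimate \eqref{eq-thick} follows from Theorem~\ref{thm-theta}\,\ref{th-a}.
\end{proof}

\section{Averaging operators}\label{sect-av}

\emph{In this section and the next, the implicit constants may also depend on
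$\theta$ and $\Lambda$, except in Lemma~\ref{lem-P}, where they depend only on
$C_\nu$.}

\medskip

Let $P_\rho f(x)=\int_YP_\rho(x,y)f(y)\,d\nu(y)$, with the kernel from
\eqref{eq-P}. This is a weighted average of $f$ over $B(x,\rho)$, and $P_\rho^*$
is the adjoint operator.

\begin{lem}\label{lem-P}
Let $f$ be bounded and measurable.
\begin{enumerate}
\item\label{P-a} We have $P_\rho(x,y)\lesssim\chi_{B(x,\rho)}(y)/\nu(B(x,\rho))$
and $P_\rho^*1\lesssim1$.
\item\label{P-b} If $d(x,x')\le\rho$ and $c\in\R$, then
\[
 |P_\rho f(x)-P_\rho f(x')|\lesssim\frac{d(x,x')}{\rho}\fint_{B(x,2\rho)}|f-c|\,d\nu.
\]
\item\label{P-c} There is $C_0\ge3$, depending only on $C_\nu$, such that
$P_\rho f$ is $C_0L$-Lipschitz if $f$ is $L$-Lipschitz, and $C_0/\rho$-Lipschitz
if $0\le f\le1$.
\end{enumerate}
\end{lem}

\begin{proof}
The denominator $m(x)$ in \eqref{eq-P} is comparable to $\rho\,\nu(B(x,\rho))$.
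Together with $\nu(B(x,\rho))\simeq\nu(B(y,\rho))$ for $d(x,y)<\rho$, this gives
\ref{P-a}. If $d(x,x')\le\rho$, then
$|m(x)-m(x')|\le d(x,x')\nu(B(x,2\rho))$ and hence
\[
 |P_\rho(x,y)-P_\rho(x',y)|\lesssim\frac{d(x,x')}{\rho}
 \frac{\chi_{B(x,2\rho)}(y)}{\nu(B(x,2\rho))}.
\]
Since $P_\rho1=1$, we obtain \ref{P-b}. In \ref{P-c}, points with
$d(x,x')\le\rho$ are handled by \ref{P-b} with $c=f(x)$. For the other points,
use $|P_\rho f-f|\le L\rho$ and $0\le P_\rho f\le1$, respectively.
\end{proof}

From now on, $\Lambda\ge\Lambda_0:=C_0^{2/(1-\theta)}$. We put
\[
 \beta=\tfrac12(1+\theta),\qquad t_k=\Lambda^kt,\qquad c_k=t_k^{-\theta p},
 \qquad Q_k=P_{t_k}.
\]
Then $\theta<\beta<1$, $C_0\le\Lambda^{1-\beta}$ and $t_0+\dots+t_k\le2t_k$.

\begin{lem}\label{lem-atom}
Let $h_0,\dots,h_N\in L^p(Y)$ be bounded and let
$\varphi_k=Q_0Q_1\cdots Q_kh_k$. Then, with a constant independent of $N$ and $t$,
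\[
 \biggl[\sum_{k=0}^N\varphi_k\biggr]^p\lesssim\sum_{k=0}^Nc_k\|h_k\|_p^p.
\]
\end{lem}

\begin{proof}
Let $H_k(x)=\fint_{B(x,3t_k)}|h_k|\,d\nu$. By Jensen's inequality and the
doubling property, $\|H_k\|_p\lesssim\|h_k\|_p$. We claim that, with $s=d(x,y)$,
\begin{equation}\label{eq-holder}
 |\varphi_k(x)-\varphi_k(y)|\lesssim\min\{1,(s/t_k)^\beta\}(H_k(x)+H_k(y)).
\end{equation}
Fix $x$ and let $\psi=Q_k(h_k\chi_{B(x,3t_k)})$. By Lemma~\ref{lem-P}\,\ref{P-a}
and~\ref{P-b}, $|\psi|\lesssim H_k(x)$ on $Y$, and $\psi$ is $L$-Lipschitz with
$L\lesssim H_k(x)/t_k$. Moreover, $\varphi_k=Q_0\cdots Q_{k-1}\psi$ at all points
within distance $t_k$ from $x$. (Empty products of operators are the identity.)
In particular, $|\varphi_k(x)|\lesssim H_k(x)$. As $x$ was arbitrary, this proves
\eqref{eq-holder} for $s>t_k$.

If $0<s\le t_k$, let $j\ge0$ be the least index with $s\le t_j$. The function
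$\psi_j=Q_j\cdots Q_{k-1}\psi$ is $C_0^{k-j}L$-Lipschitz. The operator
$Q_0\cdots Q_{j-1}$ averages over distances at most $t_0+\dots+t_{j-1}\le2s$.
Hence
\[
 |\varphi_k(x)-\varphi_k(y)|\le5sC_0^{k-j}L
 \le5sL\Bigl(\frac{t_k}{t_j}\Bigr)^{1-\beta}
 \le5Lt_k\Bigl(\frac s{t_k}\Bigr)^\beta,
\]
and \eqref{eq-holder} follows.

Let $\eps=\frac12\min\{\theta,\beta-\theta\}$. Since
$\sum_k\min\{s/t_k,t_k/s\}^\eps\lesssim1$, H\"older's inequality and
\eqref{eq-holder} give
\[
 \Bigl|\sum_k(\varphi_k(x)-\varphi_k(y))\Bigr|^p\lesssim
 \sum_k\min\Bigl\{\Bigl(\frac s{t_k}\Bigr)^{(\beta-\eps)p},
 \Bigl(\frac s{t_k}\Bigr)^{\eps p}\Bigr\}(H_k(x)^p+H_k(y)^p).
\]
Here $\eps<\theta<\beta-\eps$. Integrating against $K$, and using
\eqref{eq-global} and $K(x,y)\simeq K(y,x)$, completes the proof.
\end{proof}

\section{Proof of Theorem~\ref{thm-main}}\label{sect-main}

We first replace the boundary conditions by a penalty. For bounded measurable $w$
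and measurable $u:Y\to[0,1]$, let
\[
 J(w,u)=\int_Y\bigl(w^+(1-u)^p+w^-u^p\bigr)\,d\nu.
\]
In the proof below it is essential that the terms $J(w_k,\cdot\,)$ always appear
with the coefficient $1$, so that no constants accumulate over the scales.

\begin{prop}\label{prop-pen}
Let $w_0$ be any measurable function with $|w_0|\le t^{-\theta p}$, and define
$v_k$, $w_k$ and $a_k$ by \eqref{eq-rec}. Then
\[
 \inf_u\bigl([u]^p+J(w_0,u)\bigr)\simeq\sum_{k=0}^\infty a_k,
\]
where the infimum is taken over all measurable $u:Y\to[0,1]$.
\end{prop}

\begin{proof}
Let $\alpha_k=\min\{Q_k^*w_k^+,Q_k^*w_k^-\}$. Then $a_k=\int_Y\alpha_k\,d\nu$,
\begin{equation}\label{eq-split}
 Q_k^*w_k^\pm=\alpha_k+v_k^\pm\quad\text{and}\quad
 w_{k+1}^\pm=\ser\{v_k^\pm,c_{k+1}\}.
\end{equation}
In particular, $|w_k|\le c_k$ for all $k$, and $\alpha_k\lesssim c_k$ by
Lemma~\ref{lem-P}\,\ref{P-a}.

\smallskip

\emph{The lower bound.}
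Let $u$ be such that $[u]^p+J(w_0,u)<\infty$, and put $u_k(x)=u_{B(x,t_k)}$. If
$x\in B(y,t_k)$, then $B(x,t_k)\subset B(y,t_{k+1})$, and these two balls have
comparable measures. Comparing both averages with $u(y)$, we get
\[
 |u_k(x)-u_{k+1}(y)|\le e_k(y):=C\omega_{t_{k+1}}(y)
 \quad\text{for all }x\in B(y,t_k).
\]
By \eqref{eq-omega}, $\sum_kc_k\|e_k\|_p^p\lesssim[u]^p$. Let
\[
 \xi=(1-u_{k+1}-e_k)_+\quad\text{and}\quad\zeta=(u_{k+1}-e_k)_+.
\]
Then $1-u_k(x)\ge\xi(y)$ and $u_k(x)\ge\zeta(y)$ whenever $P_{t_k}(x,y)\ne0$.
Since $Q_k1=1$, Fubini's theorem and \eqref{eq-split} give
\begin{equation}\label{eq-step}
 J(w_k,u_k)\ge\int_Y\bigl(\alpha_k(\xi^p+\zeta^p)+v_k^+\xi^p+v_k^-\zeta^p\bigr)\,d\nu.
\end{equation}
As $\xi+\zeta+2e_k\ge1$, we have
\[
 \xi^p+\zeta^p+2e_k^p\ge4^{1-p}.
\]
As $\xi+e_k\ge1-u_{k+1}$ and $\zeta+e_k\ge u_{k+1}$, it follows from
\eqref{eq-ser} and \eqref{eq-split} that
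\[
 v_k^+\xi^p+c_{k+1}e_k^p\ge w_{k+1}^+(1-u_{k+1})^p
 \quad\text{and}\quad
 v_k^-\zeta^p+c_{k+1}e_k^p\ge w_{k+1}^-u_{k+1}^p.
\]
Inserting these three inequalities into \eqref{eq-step}, and using
$\alpha_k\lesssim c_k$, we obtain
\[
 4^{1-p}a_k+J(w_{k+1},u_{k+1})\le J(w_k,u_k)+Cc_k\|e_k\|_p^p.
\]
Moreover, $|u_0-u|\le\omega_{t_0}$, and so $J(w_0,u_0)\lesssim J(w_0,u)+[u]^p$ by
\eqref{eq-omega}. All terms are thus finite, and summation over $k$ gives
$\sum_ka_k\lesssim[u]^p+J(w_0,u)$.

\smallskip

\emph{The upper bound.}
Assume that $M:=\sum_ka_k<\infty$ and fix $N$. We construct functions
$f_k:Y\to[0,1]$ for $k=N+1,N,\dots,0$. Start with
$f_{N+1}=\chi_{\{w_{N+1}>0\}}$, so that $J(w_{N+1},f_{N+1})=0$.

Suppose that $f_{k+1}$ has been defined. By \eqref{eq-ser}, there is a measurable
function $\kappa:Y\to[0,1]$ such that
\[
 |v_k|(1-\kappa)^p+c_{k+1}\kappa^p=|w_{k+1}|.
\]
Let $h_k=\kappa(1-f_{k+1})$ where $v_k>0$, let $h_k=-\kappa f_{k+1}$ where
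$v_k<0$, and let $h_k=0$ elsewhere. Then $f=f_{k+1}+h_k$ takes values in $[0,1]$
and
\[
 J(v_k,f)+c_{k+1}\|h_k\|_p^p=J(w_{k+1},f_{k+1}).
\]
Put $f_k=Q_kf$. By Jensen's inequality, \eqref{eq-split} and $(1-f)^p+f^p\le1$,
\[
 J(w_k,f_k)\le\int_Y\bigl((Q_k^*w_k^+)(1-f)^p+(Q_k^*w_k^-)f^p\bigr)\,d\nu
 \le a_k+J(v_k,f).
\]
Combining the last two displays for $k=N,\dots,0$ shows that
\begin{equation}\label{eq-down}
 J(w_0,f_0)+\sum_{k=0}^Nc_{k+1}\|h_k\|_p^p\le M.
\end{equation}

Denote $f_0$ by $u^N$. By construction, $u^N=\Phi_N+\Psi_N$, where
\[
 \Phi_N=\sum_{k=0}^NQ_0\cdots Q_kh_k\quad\text{and}\quad
 \Psi_N=Q_0\cdots Q_Nf_{N+1}.
\]
Lemma~\ref{lem-atom} and \eqref{eq-down} give $[\Phi_N]^p\lesssim M$. By
Lemma~\ref{lem-P}\,\ref{P-c}, the Lipschitz constant of $\Psi_N$ is at most
$C_0^{N+1}/t_N$, which tends to $0$ since $\Lambda>C_0$. By the same lemma, all
$u^N$ are $C_0/t$-Lipschitz. As $Y$ is separable, a subsequence of $u^N$ converges
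pointwise to some $u:Y\to[0,1]$. Along this subsequence,
\[
 \Phi_N(x)-\Phi_N(y)\to u(x)-u(y)\quad\text{for all }x,y\in Y.
\]
Fatou's lemma now shows that $[u]^p\lesssim M$ and $J(w_0,u)\le M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
If $E$ or $F$ is empty, then both sides vanish. Otherwise, let
$0<2t<\delta_0:=\dist(E,F)$, so that $E_t\cap F_t=\varnothing$.

If $u$ is admissible for $\cpt(E,\Omega)$, then $u=1$ on $E_t$ and $u=0$ on $F_t$
for all small $t$. For such $t$, we have $J(w_0,u)=0$ and thus
$T(t)\lesssim[u]^p$, by Proposition~\ref{prop-pen}. Hence
$\limsup_{t\to0}T(t)\lesssim\cpt(E,\Omega)$.

Conversely, let $M>\liminf_{t\to0}T(t)$. For arbitrarily small $t$,
Proposition~\ref{prop-pen} provides $u:Y\to[0,1]$ with
\[
 [u]^p+t^{-\theta p}\int_{E_t}(1-u)^p\,d\nu+t^{-\theta p}\int_{F_t}u^p\,d\nu\lesssim M.
\]
Let $\eta_A(x)=\min\{1,(2-2\dist(x,A)/t)_+\}$ for $A=E,F$. By
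Lemma~\ref{lem-prod}, $[\eta_Fu]^p\lesssim M$. If $E$ is compact and not open,
then similarly $[\eta_E(1-u)]^p\lesssim M$. In this case
$u-\eta_Fu+\eta_E(1-u)$ is admissible, and so $\cpt(E,\Omega)\lesssim M$.

If $E$ is open, we take the functions $u-\eta_Fu$ along a sequence $t\to0$. This
gives $u_j:Y\to[0,1]$ such that
\[
 \dist(\supp u_j,F)>0,\qquad[u_j]^p\lesssim M\qquad\text{and}\qquad
 \int_E(1-u_j)^p\,d\nu\to0.
\]
These properties are preserved if $u_j$ is replaced by a finite convex
combination of $u_i$, $i\ge j$. The sequence is bounded in $L^2(Y)$, since
$\Omega$ is bounded. By Mazur's lemma we may therefore assume that
$u_j\to u_\infty$ a.e., and hence in $L^p(Y)$. Then $[u_\infty]^p\lesssim M$ by
Fatou's lemma. After a change on a null set, $0\le u_\infty\le1$ everywhere and
$u_\infty=1$ on $E$. Let $\eta(x)=(1-2\dist(x,E)/\delta_0)_+$. The function
$u_j+\eta(u_\infty-u_j)$ is admissible, and Lemma~\ref{lem-prod} gives
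\[
 \cpt(E,\Omega)\lesssim M+\delta_0^{-\theta p}\|u_\infty-u_j\|_p^p\to M,
 \quad\text{as }j\to\infty.\qedhere
\]
\end{proof}

\section{Proofs of Theorems~\ref{thm-thin} and~\ref{thm-theta}\,\ref{th-b}}
\label{sect-rest}

Let $E$ and $F$ be nonempty sets at positive distance, and put
$\delta=\dist(\,\cdot\,,E)+\dist(\,\cdot\,,F)$. Since distance functions are
$1$-Lipschitz, a direct calculation shows that
\begin{equation}\label{eq-phi}
 \phi:=\frac{\dist(\,\cdot\,,F)}{\delta}\quad\text{satisfies}\quad
 |\phi(x)-\phi(y)|\le\frac{d(x,y)}{\delta(x)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm-thin}]
Take $E=B_r$ and $F=Y\setm B_R$. The function $u=(2\phi-1)_+$ is admissible. By
\eqref{eq-phi} and \eqref{eq-global}, $G_u^p\lesssim\delta^{-\theta p}$. As $u$
vanishes outside $B_R$, we have $[u]^p\lesssim\int_{B_R}G_u^p\,d\nu$, and the
upper bound follows.

For the lower bound, let $u$ be any admissible function and let $x\in B_R$. Then
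$\delta(x)\le4R$, because $B_{2R}\ne B_R$. Choose $k\in\Z$ with
$2\delta(x)\le2^k<4\delta(x)$. The ball $B(x,2^k)$ contains two balls of radius
$\frac14\delta(x)$, one centred in $E$ and one in $F$. By \eqref{eq-fat}, both
$E$ and $F$ occupy a fixed proportion of the measure of $B(x,2^k)$. Hence
$\omega_{2^k}(x)\gtrsim1$, and \eqref{eq-omega} gives
$\delta(x)^{-\theta p}\lesssim G_u(x)^p$. It remains to integrate over $B_R$.
\end{proof}

The space $Y$ supports a \emph{$q$-Poincar\'e inequality} if there are
$C,\lambda\ge1$ such that
\[
 \fint_B|f-f_B|\,d\nu\le C\rho\biggl(\fint_{\lambda B}g^q\,d\nu\biggr)^{1/q}
\]
for all balls $B$ of radius $\rho$, all locally integrable $f$ and all upper
gradients $g$ of $f$. Such a space is connected, and the pointwise upper Lipschitz
constant of a Lipschitz function is an upper gradient, see \cite{BBbook}. By
Keith--Zhong~\cite{KZ}, a complete doubling space with a $p$-Poincar\'e
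inequality, $p>1$, supports a $q$-Poincar\'e inequality for some $1\le q<p$, with
$q$ and the new constants depending only on the data. We use this in the same
spirit as Bj\"orn--Bj\"orn--Lehrb\"ack~\cite{BBL} do for Sobolev capacities. For
$p=1$, inequalities of the type \eqref{eq-BBM} below were obtained by
Kline--Lahti--Li--Zhou~\cite{KLLZ}.

\begin{proof}[Proof of Theorem~\ref{thm-theta}\,\ref{th-b}]
We use the notation from Section~\ref{sect-thick}. No constant in this proof
depends on $\theta$. Since $Y$ is connected and $B_{2R}\ne Y$, all $k\le1$ belong
to $\cS$. For these $k$ we have $\gamma_k\simeq g_k$, as $\theta\ge\frac12$. The
upper bound thus follows from Proposition~\ref{prop-up} and \eqref{eq-Ig}.

Let $q<p$ be as above if $p>1$, and let $q=1$ if $p=1$. Let $u$ be admissible,
let $B$ be a ball of radius $\rho$, and let $0<t\le\rho$. By Lemma~\ref{lem-P},
$f=P_{t/2}u$ is Lipschitz, $|f-u|\lesssim\omega_t$, and the pointwise upper
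Lipschitz constant of $f$ is at most $C\omega_t/t$. The Poincar\'e inequality
for $f$ therefore gives
\[
 \biggl(\fint_B|u-u_B|\,d\nu\biggr)^q\lesssim
 \fint_{\lambda B}\Bigl(\frac{\rho\,\omega_t}t\Bigr)^q\,d\nu.
\]
We integrate this over $0<t<\rho$ against the probability measure
$(1-\theta)p(t/\rho)^{(1-\theta)p}\,dt/t$. Jensen's inequality in the variable
$t$ and \eqref{eq-omega} then yield
\begin{equation}\label{eq-BBM}
 \biggl(\fint_B|u-u_B|\,d\nu\biggr)^p\lesssim(1-\theta)\rho^{\theta p}
 \biggl(\fint_{\lambda B}G_u^q\,d\nu\biggr)^{p/q}.
\end{equation}

As in Proposition~\ref{prop-low}, we may assume that $r>0$. Let $m$ be the
largest integer with $R_m\le r$, and let $b_k=u_{B^k}$. Then $b_m=1$. Since $u=0$
on $D_1$, Lemma~\ref{lem-geom}\,\ref{g-a} gives $b_3\le1-c$, where
$c=C_\nu^{-4}$. By \eqref{eq-Ig} and the doubling property,
$I(r,R)\simeq\ser\{g_k:m<k\le3\}$.

Let first $p>1$, and let $\mathcal M$ be the noncentred maximal operator. For
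$k\le3$ we have $D_{k-2}\subset B^k$ and $\nu(D_{k-2})\simeq V_k$. So
\eqref{eq-BBM} and the boundedness of $\mathcal M$ on $L^{p/q}(Y)$ show that
\[
 \sum_{k=m+1}^3g_k|b_k-b_{k-1}|^p\lesssim(1-\theta)\sum_{k=m+1}^3
 \int_{D_{k-2}}(\mathcal M(G_u^q))^{p/q}\,d\nu\lesssim(1-\theta)[u]^p.
\]
By \eqref{eq-ser}, $I(r,R)\lesssim(1-\theta)[u]^p$.

If $p=1$, we may assume that $u$ is a characteristic function, by
Remark~\ref{rmk-p<1}. Let $k\le3$ be the least index greater than $m$ with
$b_k\le1-c$. Then $b_k\ge b_{k-1}/C_\nu\gtrsim1$, and so
\[
 \fint_{B^k}|u-b_k|\,d\nu=2b_k(1-b_k)\gtrsim1.
\]
By \eqref{eq-BBM}, $I(r,R)\lesssim g_k\lesssim(1-\theta)[u]$.
\end{proof}

The Poincar\'e inequality cannot simply be omitted here. In an ultrametric space,
$\chi_{B_r}$ is admissible, and by \eqref{eq-shell} its energy stays bounded as
$\theta\to1$.

\section{Examples}\label{sect-ex}

\emph{In this section $\theta$ and $p$ are arbitrary but fixed,
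$0<a<\min\{1,\theta p\}$, and $\R^2$ carries the $\ell^\infty$-metric.}

\medskip

The first two examples show that the function $\rho\mapsto\nu(B_\rho)$ does not
contain enough information to estimate the capacity of all annuli.

\begin{example}\label{ex-thin}
Let $Y_1=[0,\infty)$ and
\[
 Y_2=([0,1]\times\{0\})\cup([1,\infty)\times\{1\})\subset\R^2,
\]
with $x_0$ at the origin. Equip $Y_1$, and each of the two pieces of $Y_2$, with
the measure $|s-1|^{a-1}\,ds$. Both spaces are complete, unbounded and uniformly
perfect, and both measures are doubling. Moreover, $\nu(B_\rho)$ is the same in
the two spaces for every $\rho$.

In $Y_2$, the characteristic function of the first piece is Lipschitz and
admissible for $\cpt(B_{1-\eps},B_{1+\eps})$, so this capacity stays bounded as
$\eps\to0$. In $Y_1$, integrating only over
$(1-2\eps,1-\eps)\times(1+\eps,1+2\eps)$ gives
\[
 \cpt(B_{1-\eps},B_{1+\eps})\gtrsim\eps^{a-\theta p}\to\infty.
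\]
\end{example}

\begin{example}\label{ex-last}
For $b\ge1$, let $Y^b=\{(1-s^b,1-s):0\le s\le1\}\subset\R^2$, with the measure
$ab\,s^{ab-1}\,ds$ and with $x_0=(0,0)$. The parametrization by $s$ is
biLipschitz, so the measure is doubling. For $0<\rho\le1$, we have
$\nu(B_\rho)=1-(1-\rho)^a$, independently of $b$. Moreover, $Y^b\setm B_1$
consists of the single point $z=(1,1)$, and $\nu(B(z,\rho))\simeq\rho^{ab}$ for
small $\rho$.

If $ab>\theta p$, then cut-off functions for $B(z,\rho)$ have energy at most
$C\rho^{ab-\theta p}\to0$, and hence $\cpt(B_{1/2},B_1)=0$. If $b=1$ and $u$ is
admissible for $\cpt(B_{1/2},B_1)$, then $1-u$ is admissible for
$\cpt(\{z\},B(z,\frac23))$. The latter capacity is positive, by
Theorem~\ref{thm-thick} applied at $z$, since $a<\theta p$. Thus
$\cpt(B_{1/2},B_1)>0$ in $Y^1$.

To get examples with $R\le\frac14\diam Y$, add an atom of mass $1$ at a large
distance $L$ from all the other points. The capacities change by
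$O(L^{-\theta p})$, while the doubling constants stay bounded.
\end{example}

Finally, we show that thin annuli are as complicated as general condensers.

\begin{example}\label{ex-univ}
Let $Z$ be a compact metric space with a doubling measure $\nu$, and let
$E,F\subset Z$ be nonempty disjoint compact sets. Put $\delta_0=\dist(E,F)$, let
$\phi$ be as in \eqref{eq-phi} and let $L>2\diam Z$. Form $Y=Z\cup\{x_0\}$ by
setting
\[
 \nu(\{x_0\})=\nu(Z)\quad\text{and}\quad
 d(x_0,z)=L+\delta_0(1-\phi(z))\quad\text{for }z\in Z.
\]
By \eqref{eq-phi} this defines a metric, and the doubling constant of $Y$ is
bounded independently of $L$. We have
\[
 \{x:|x|\le L\}=\{x_0\}\cup E\quad\text{and}\quad Y\setm B_{L+\delta_0}=F.
\]
The pairs containing $x_0$ contribute at most $2\nu(Z)L^{-\theta p}$ to the energy
of an admissible function. As $L\to\infty$, the capacity
$\cpt(\{x:|x|\le L\},B_{L+\delta_0})$ in $Y$ therefore tends to the capacity
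$\cpt(E,Z\setm F)$ in $Z$.
\end{example}

\end{document}
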